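\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}

\title{The embedding problem for Cayley--Hamilton algebras\\ in positive characteristic}
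\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
In every positive characteristic and every degree $n\geq2$ we construct a Cayley--Hamilton algebra which is not a subring of any matrix ring over a commutative ring. We also determine exactly for which degrees, characteristics and numbers of generators all Cayley--Hamilton algebras embed, with their norm, in $n\times n$ matrices.
\end{abstract}
\tableofcontents

\section*{Foreword}
An algebra of $n\times n$ matrices over a commutative ring, containing the coefficients $\sigma_j(a)$ of the characteristic polynomials of its elements, is an $n$--Cayley--Hamilton algebra, or \emph{$n$--CH algebra}. The \emph{embedding problem} asks for a converse. To an $n$--CH algebra $R$ one attaches a commutative ring $S_R$ and a universal norm preserving map
\[
i_R:R\longrightarrow M_n(S_R)^{PGL_n}\subset M_n(S_R),
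\]
see Definition \ref{univ}. Procesi's \emph{strong embedding theorem} \cite{P87} says that, if $R\supset\mathbb Q$, then $i_R$ is an isomorphism onto the invariants. In \cite{P20} Procesi develops the theory in all characteristics. He names as its main open problem whether this theorem, or a part of it, remains true, and he expects that in general it does not. The problem is also discussed in \cite{Vac} and \cite{Che}.

Over a henselian local ring an embedding exists when the residual representation is split and multiplicity free, by work of Bella\"iche and Chenevier \cite[\S1.3]{BC}, \cite{Che} and of Wang-Erickson \cite{WE}. In the other direction Luo \cite{Luo} found, by a computer calculation, a counterexample with $n=2$ in residue characteristic $2$. It comes from a group of order $32$ with four generators. This is the closest earlier result that we know. We prove the following.

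\begin{main}
Let $F$ be a field of characteristic $p>0$ and let $n\geq2$. Consider $n$--CH algebras over $F$, and let $B$ range over all commutative rings.
\begin{enumerate}
\item There is an $n$--CH algebra which is not isomorphic to a subring of $M_N(B)$ for any $N$ and $B$.
\item Let $\ell\geq2$ and $(n,\ell)\neq(2,2)$. Among the finite dimensional $n$--CH algebras with $\ell$ generators there are
\begin{enumerate}
\item one which is not isomorphic to a subring of any $M_n(B)$;
\item one for which $i_R$ is injective but is not onto the invariants.
\end{enumerate}
\item If $n=2$ and $R$ has at most two generators, then $i_R$ is an isomorphism.
\item The map $i_R$ is injective for all $R$ with one generator if and only if $p\geq n$.
\end{enumerate}
\end{main}

Thus injectivity and surjectivity both fail for every $p$ and every $n\geq2$, however large $p$ is compared with $n$. Forgetting the norm and enlarging the matrices does not help. A commutative ring which is not a $\mathbb Q$--algebra maps onto a field of positive characteristic, so Procesi's hypothesis on the base ring is necessary.

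The theorem settles injectivity for all $(n,\ell,p)$, and surjectivity for all $\ell\geq2$. We do not decide whether $i_R$ is always an isomorphism in one remaining case, namely $\ell=1$ and $3\leq n\leq p$. There $R$ is commutative and $i_R$ is injective.

Section \ref{sec1} collects known facts. Parts 1 and 2(a) are proved in \S\ref{sec2}. There we use local cohomology as Hochster, Jeffries, Pandey and Singh \cite{HJPS} did for the classical invariants of vectors and covectors. Part 2(b) is proved in \S\ref{sec3}, and parts 3 and 4 in \S\ref{sec4}. In \S\ref{cons} we obtain counterexamples from finite $p$--groups for all $p$ and $n\geq 2$, and we show that the multiplicity free hypothesis cannot be relaxed for any residual type.

\section{Invariants and the universal map}\label{sec1}
\subsection{The free algebra}\label{free}
Rings and homomorphisms are unital, $F$ is a field and $n\geq2$. Let $\xi_1,\dots,\xi_\ell$ be generic $n\times n$ matrices and let $S$ be the polynomial ring over $F$ in their entries. The algebraic group $G=PGL_n$ acts by conjugation. Put
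\[
T=S^G,\qquad \Lambda=M_n(S)^G .
\]
These algebras are graded, and their formation commutes with extension of $F$. We denote by $\fm\subset T$, $\fn\subset S$ and $\Lambda_+\subset\Lambda$ the ideals spanned by the elements of positive degree. We use the following facts, see \cite{DP}, \cite{AGPR}, \cite{P20}. In positive characteristic the first two rest on the theorems of Donkin \cite{Don} and Zubkov \cite{Zub}.

\begin{enumerate}
\item[(F1)] $T$ is generated by the $\sigma_j(w)$, with $w$ a monomial in the $\xi_i$, and $\Lambda$ is generated over $T$ by the $\xi_i$. The algebra $T$ is finitely generated and $\Lambda$ is a finite $T$--module.
\item[(F2)] $\Lambda$ is the free $n$--CH algebra on the $\xi_i$, also for an infinite set of variables. Moreover $T=\Gamma_n(F\langle X\rangle)_{ab}$. Here $F\langle X\rangle$ is the free algebra, and $\Gamma_n(A)_{ab}$ represents the multiplicative polynomial laws of degree $n$ from $A$ to commutative algebras.
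\item[(F3)] For $\ell\geq2$ one has $\dim T=(\ell-1)n^2+1$, and $T$ lies between the center of the algebra $F\langle\xi\rangle$ of generic matrices and the field of fractions of that center.
\end{enumerate}

A \emph{$\sigma$--ideal} is an ideal stable under $\sigma_1,\dots,\sigma_n$. By (F2) we may take the following as a definition.

\begin{definition}\label{univ}
An \emph{$n$--CH algebra with $\ell$ generators} is a quotient $R=\Lambda/I$ by a $\sigma$--ideal, with the induced operations $\sigma_j$. Its norm is $\sigma_n$. Let $J\subset S$ be the ideal generated by the entries of the elements of $I$. Then $S_R=S/J$, and $i_R:R\to M_n(S_R)^G$ is induced by the inclusion $\Lambda\subset M_n(S)$.
\end{definition}

By (F1), every homomorphism $R\to M_n(B)$ of $F$--algebras commuting with the $\sigma_j$ factors through $M_n(S_R)$. So a norm preserving embedding exists exactly when $i_R$ is injective. The kernel and cokernel of $i_R$ commute with extension of $F$. If we allow any set of generators, the class of $n$--CH algebras contains the $M_n(B)$ and is closed under products, subalgebras stable under the $\sigma_j$, and quotients by $\sigma$--ideals.

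For $u_k\in\Lambda$ and commuting variables $z_k$, the expression $\sigma_j(\sum z_ku_k)$ is a form of degree $j$ with coefficients in $T$. Hence, for an ideal $\fa\subset T$, the ideal $\fa\Lambda$ is a $\sigma$--ideal, with $J=\fa S$, and the determinant induces a norm $\Lambda/\fa\Lambda\to T/\fa$.

\subsection{Irreducible tuples}
Let $\ell\geq2$. Given $n^2$ monomials in the $\xi_i$, let $\Delta\in T$ be the determinant of the $n^2\times n^2$ matrix of their entries. We consider only the nonzero $\Delta$. By Burnside's theorem their common zeros over $\bar F$ are the tuples with a nontrivial invariant subspace. Note that the hypothesis of part 2 of the Main Theorem can be written
\begin{equation}\label{big}
(n-1)(\ell-1)\geq2 .
\end{equation}
The first two parts of the next lemma go back to Artin and Procesi, see \cite{AGPR}.

\begin{lemma}\label{irr}
\begin{enumerate}
\item For every homomorphism $S_\Delta\to B$, the evaluation $\Lambda\otimes_TB\to M_n(B)$ is an isomorphism.
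\item The map $\alpha:S\otimes_TS\to F[G]\otimes S$ given by $\alpha(f\otimes h)(g,x)=f(gx)h(x)$ becomes an isomorphism after inverting $\Delta$.
\item If \eqref{big} holds, then $\bigcap_\Delta S_\Delta=S$, and every $T$--linear map $\Lambda\to S$ has the form $u\mapsto\tr(au)$ with $a\in M_n(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) The chosen monomials are a basis of $M_n(S_\Delta)$. By Cramer's rule they are also a basis of $\Lambda_\Delta$ over $T_\Delta$.

2) Suppose that $x,x'\in M_n(B)^\ell$ induce the same homomorphism $T_\Delta\to B$. They give two isomorphisms $\Lambda\otimes_TB\to M_n(B)$. So $x'=gx$ for a unique $g\in\operatorname{Aut}_BM_n(B)=G(B)$.

3) The tuples which preserve some subspace of dimension $r$, with $0<r<n$, form a set of codimension at least $\ell r(n-r)-r(n-r)\geq(\ell-1)(n-1)\geq2$. So the $\Delta$ have no common factor, which gives the first claim. By 1), a $T$--linear map $\Lambda\to S$ is $u\mapsto\tr(au)$ for a unique matrix $a$ of rational functions, and the entries of $a$ lie in every $S_\Delta$.
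\end{proof}

\subsection{Local cohomology}\label{loc}
We refer to \cite{BS}. Fix a homogeneous system of parameters $f_1,\dots,f_d$ of $T$ and put $\fa_t=(f_1^t,\dots,f_d^t)$. The algebras $\Lambda/\fa_t\Lambda$ are finite dimensional. If $\check C$ is the \v Cech complex of the $f_i$, then $H^i_\fm(M)=H^i(\check C\otimes_TM)$ for every $T$--module $M$. This vanishes for $i>d$, and
\[
H^d_\fm(M)=H^d_\fm(T)\otimes_TM=\varinjlim_t M/\fa_tM .
\]
By Grothendieck's theorems, $H^d_\fm(T)$ and $H^d_\fm(\Lambda)$ are nonzero, while $H^d_\fm(M)=0$ if a nonzero element of $T$ kills $M$. The description as a limit has the following consequence.

\begin{remark}\label{limit}
Let $M\to M'$ be $T$--linear, with $H^d_\fm(M)\neq0$ and $H^d_\fm(M')=0$. Then for all large $t$ the map $M/\fa_tM\to M'/\fa_tM'$ is not injective.
\end{remark}

\section{Algebras which do not embed}\label{sec2}
From now on $F$ has characteristic $p>0$.

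\subsection{Linear forms over the invariants}
The proof in characteristic $0$ uses the Reynolds operator, a $T$--linear projection $S\to T$. We show that under \eqref{big} there is no nonzero $T$--linear map $S\to T$ at all. The first step is a form of Sullivan's theorem on integrals \cite{Sul}, of which we give a direct proof.

\begin{lemma}\label{integral}
Let $F$ be algebraically closed, let $G$ act on $F[G]$ by right translations, and let $W$ be a finite dimensional rational $G$--module. Then every equivariant linear map $\mu:F[G]\to W$ is zero.
\end{lemma}
\begin{proof}
Let $\gamma_a\in G$ be the class of $1+ae_{12}$, and take $f\in F[G]$. Both $\gamma_{-a}f$ and the matrix of $\gamma_a$ on $W$ are polynomials in $a$, say of degree at most $k$. Choose a power $q$ of $p$ with $q-1>2k$.

The finite group $\{\gamma_a\mid a\in\mathbb F_q\}$ acts freely on $G$. The sums $\sum_{a\in\mathbb F_q}\gamma_ah$, $h\in F[G]$, form an ideal of its ring of invariants. They have no common zero, since the values of $h$ on an orbit can be prescribed. As $F[G]$ is integral over that ring, there is an $h$ with $\sum_a\gamma_ah=1$. Then
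\[
\mu(f)=\sum_{a\in\mathbb F_q}\mu(f\cdot\gamma_ah)=\sum_{a\in\mathbb F_q}\gamma_a\,\mu\big((\gamma_{-a}f)\,h\big).
\]
The last summand is a polynomial in $a$ of degree less than $q-1$, so its sum over $\mathbb F_q$ is zero.
\end{proof}

\begin{theorem}\label{solid}
If \eqref{big} holds, then $\Hom_T(S,T)=0$ and $H^d_\fm(S)=0$.
\end{theorem}
\begin{proof}
We may assume $F$ algebraically closed. Let $\varphi:S\to T$ be $T$--linear and let $K$ be the field of fractions of $S$. By Lemma \ref{irr} 2) we have a $K$--linear map
\[
\mu=(\varphi\otimes1)\circ\alpha^{-1}:\ F[G]\otimes K\longrightarrow S\otimes_TK\longrightarrow K ,
\]
and $\mu(F[G])\subset S_\Delta$ for every $\Delta$. Hence $\mu(F[G])\subset S$.

Let $\gamma\in G$ act on $S\otimes_TS$ through the second factor. Under $\alpha$ this corresponds to the action $(\gamma f)(g,x)=f(g\gamma,\gamma^{-1}x)$. So $\mu:F[G]\to S$ is equivariant for right translations. Composing with the projections onto the homogeneous components of $S$ and using Lemma \ref{integral}, we get $\mu=0$. Therefore $\varphi=0$.

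The second assertion follows as in Hochster's criterion for solid algebras, cf.\ \cite[Theorem 2.1]{HJPS}. Put $P=F[f_1,\dots,f_d]$. The graded dual of $H^d_{P_+}(P)$ is $P$, up to a shift. So if $H^d_\fm(S)=S\otimes_PH^d_{P_+}(P)$ is nonzero, there is a nonzero $P$--linear map $S\to P$. It gives a nonzero $T$--linear map $S\to\Hom_P(T,P)$. The target is a finite torsion free $T$--module, so it embeds in a free one. This contradicts the first assertion.
\end{proof}

For $n=2$ more is true. The argument is that of \cite{HJPS}, and for odd $p$ the statement is essentially their case of the orthogonal group $O_3$.

\begin{proposition}\label{two}
If $n=2$, then $H^i_\fm(S)=0$ for all $i\geq3\ell$.
\end{proposition}
\begin{proof}
Assume $F$ algebraically closed. A tuple on which $\fm$ vanishes generates a nil algebra, so it is strictly triangular in some basis. Thus the zeros of $\fm S$ are the tuples $(X_1\nu,\dots,X_\ell\nu)$, with scalars $X_i,w_1,w_2$ and
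\begin{equation}\label{nu}
\nu=\begin{pmatrix}-w_1w_2&w_1^2\\-w_2^2&w_1w_2\end{pmatrix}.
\end{equation}
Hence $S/\sqrt{\fm S}$ is the subring of $F[X_1,\dots,X_\ell,w_1,w_2]$ generated by the $X_iw_hw_k$. This is a ring of invariants of a one dimensional torus. It has dimension $\ell+1$ and is Cohen--Macaulay \cite{Ho}.

A theorem of Peskine and Szpiro \cite[III.4.1]{PS} says that, in characteristic $p$, if $\fc\subset S$ is a homogeneous ideal with $S/\fc$ Cohen--Macaulay, then $H^i_\fc(S)=0$ for $i$ greater than the height of $\fc$. Here the height is $3\ell-1$.
\end{proof}

\subsection{Representations of any dimension}
For an algebra $A$, denote by $\cO_N(A)$ the commutative algebra representing the functor $B\mapsto\Hom(A,M_N(B))$. No norm is involved in this definition.

\begin{theorem}\label{crit}
Let $F=\Fp$, $\ell\geq2$ and $N\geq n$. Assume that $H^i_\fm(S)=0$ for all $i\geq d-n(N-n)$. Then, for all large $t$, the ring $\Lambda/\fa_t\Lambda$ does not embed in $M_N(B)$ for any commutative ring $B$.
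\end{theorem}
\begin{proof}
Put $C=\cO_N(\Lambda)$, a finitely generated algebra, and $E=C^N$. Then $E$ is a module over $\Lambda\otimes C$, and a finite module over its central subring $T\otimes C$. We claim that
\begin{equation}\label{claim}
H^d_\fm(E)=0 .
\end{equation}
Grant this. As a left $T$--module $M_N(C)$ is $E^N$. By Remark \ref{limit}, for large $t$ some $u\in\Lambda\setminus\fa_t\Lambda$ maps into $\fa_tM_N(C)$. Every homomorphism $\Lambda\to M_N(B)$ factors through $M_N(C)$. If it kills $\fa_t$, it therefore kills $u$, and the theorem follows.

To prove \eqref{claim}, filter $E$ by modules $A=(T\otimes C)/\mathfrak q$, with $\mathfrak q$ a prime in the support of $E$. It is enough to show $H^d_\fm(A)=0$. By \S\ref{loc} we may assume that $T\to A$ is injective.

Let $\mathrm{Gr}$ be the Grassmannian of rank $n$ quotients $\cO^N\to Q$. It has dimension $e=n(N-n)$. On $\mathrm{Gr}\times\Spec A$ the $\xi_i$ act on $\cO^N$ through $C\to A$. Let $Z$ be the closed subscheme defined by two conditions:
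\begin{itemize}
\item the $\xi_i$ induce endomorphisms $x_i$ of $Q$;
\item for each $f\in T$, the function $f(x_1,\dots,x_\ell)$ equals the image of $f$ in $A$.
\end{itemize}

\emph{The generic fibre of $Z\to\Spec A$ is not empty.} Let $K$ be an algebraic closure of the field of fractions of $A$. The injection $T\to K$ extends to $S\to K$, because $S\otimes_TK$ is a nonzero finitely generated $K$--algebra. By Lemma \ref{irr} 1), the resulting tuple $x\in M_n(K)^\ell$ gives an isomorphism $\Lambda\otimes_TK\simeq M_n(K)$. Now $E\otimes_{T\otimes C}K$ is a nonzero module over this algebra, and it is a quotient of $E\otimes_CK=K^N$. It has a quotient $K^n$ on which the $\xi_i$ act by $x$. This is a $K$--point of $Z$.

Take $\mathcal L=\cO_Z(r)$ with $r$ large. Then $\mathcal L$ has no higher cohomology, and $M=H^0(Z,\mathcal L)$ is a finite $A$--module whose support is all of $\Spec A$. Since cohomology commutes with localization, $H^d_\fm(M)$ is the hypercohomology $\mathbb H^d(Z,\check C\otimes_T\mathcal L)$.

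On an affine open set $U\subset Z$ where $Q$ is free, the map $T\to\cO(U)$ factors through $S$, by the second condition. So $\mathcal L(U)$ is an $S$--module. By descending induction on $i$, the hypothesis implies that $H^i_\fm$ vanishes on all $S$--modules for $i\geq d-e$. Hence the cohomology sheaves of $\check C\otimes_T\mathcal L$ vanish in degrees $\geq d-e$. They are quasi-coherent, and $Z$ is covered by $e+1$ affine open sets, so they have no cohomology above degree $e$. It follows that $H^d_\fm(M)=0$.

Finally put $H=H^d_\fm(A)$, so that $H\otimes_AM=0$. That $H=0$ is a case of Gruson's theorem. Indeed, otherwise the dual space $H^*$ contains $A/\mathfrak p$ for some prime $\mathfrak p$. As $\mathfrak p$ is in the support of $M$, there is a nonzero map $M\to A/\mathfrak p$. But $\Hom_A(M,H^*)=(H\otimes_AM)^*=0$.
\end{proof}

\begin{proof}[Proof of parts 1 and 2(a) of the Main Theorem]
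An $\Fp$--algebra $R$ is a subring of $R\otimes F$, so we may take $F=\Fp$. Part 2(a) follows from Theorems \ref{solid} and \ref{crit} with $N=n$.

For part 1, fix $N\geq2$ and form $S,T,\Lambda$ with $\ell=2N-1$ generic $2\times2$ matrices. Then $d=4\ell-3$ and $d-2(N-2)=3\ell$. By Proposition \ref{two} and Theorem \ref{crit}, some $R'_N=\Lambda/\fa_t\Lambda$ embeds in no $M_N(B)$.

The block diagonal matrices $\operatorname{diag}(u,f,\dots,f)\in M_n(S)$, with $u\in\Lambda$ and $f\in T$, form an $n$--CH algebra $\Omega$. So $R_N=\Omega/\fa_t\Omega$ is a finite dimensional $n$--CH algebra having $R'_N$ as a direct factor. Put $R=\prod_{N\geq2}R_N$.

Suppose that $R$ embeds in $M_N(B)$, where we may assume $N\geq2$. By restriction we get an injective additive and multiplicative map $\rho:R'_N\to M_N(B)$. Let $\varepsilon:R'_N\to\Fp$ be the constant term. Then $r\mapsto\rho(r)+\varepsilon(r)(1-\rho(1))$ is a unital embedding of $R'_N$, a contradiction.
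\end{proof}

\section{Invariants which do not lift}\label{sec3}
In this section $F=\Fp$. The examples of algebras pass to any field of characteristic $p$ by extension of scalars.

\subsection{An invariant in the socle}
We first produce an invariant which, modulo an ideal of invariants, is nonzero and is killed by all the variables.

\begin{lemma}\label{socle}
If \eqref{big} holds, there are a homogeneous ideal $\fb\subset T$ and a homogeneous $\delta\in T$ such that $\delta\notin\fb S$ and $\delta\fn\subset\fb S$.
\end{lemma}
\begin{proof}
Take homogeneous generators $u_1,\dots,u_r$ of the $T$--module $\Lambda$, with $u_i=\xi_i$ for $i\leq\ell$. Take finitely many homogeneous relations $\sum_jA_{kj}u_j=0$, of degrees $d_k$, which generate all relations. Let $e\geq1$ be a bound for the $d_k$.

Put $\tau_i=\tr\xi_i$. For $i\leq\ell$ and each $k$ set
\[
h_{ik}=\tau_1^{\,b_{ik}}\,\tau_2^{\,m-d_k-b_{ik}},
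\]
where the $b_{ik}$ are distinct positive multiples of $e$ and $m$ is large. Include $\tau_1,\tau_2$ in a set of linear coordinates and compare exponents of $\tau_1$. This shows that the $h_{ik}$ satisfy no nontrivial linear relation with coefficients in $S$ of degree less than $e$.

The element $t_{ij}=\sum_kh_{ik}A_{kj}$ is homogeneous of degree $m-\deg u_j$, and $\sum_jt_{ij}u_j=0$. Let $\delta=t_{11}$, and let $\fb$ be generated by the $t_{ij}$ with $j\neq i$ and by the $t_{ii}-\delta$. Then $\delta\xi_i\in\fb\Lambda$ for all $i$, so $\delta\fn\subset\fb S$.

Suppose $\delta\in\fb S$. Then $\sum_{i,j}s_{ij}t_{ij}=0$, for some $s_{ij}\in S$ homogeneous of degree $\deg u_j-1$ with $\sum_is_{ii}=1$. This is a relation among the $h_{ik}$ whose coefficients $\sum_jA_{kj}s_{ij}$ have degree $d_k-1<e$. So these coefficients vanish, and for each $i$ the rule $u_j\mapsto s_{ij}$ defines a $T$--linear map $\Lambda\to S$. By Lemma \ref{irr} 3) it sends $\xi_i$ into $\fn$. Thus all $s_{ii}\in\fn$, a contradiction.
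\end{proof}

\subsection{The Cartier operator}
Let $q\geq3$ be a power of $p$. For an ideal $\fc$, denote by $\fc^{[q]}$ the ideal generated by the $q$--th powers of its elements. Let $\omega$ be the product of the $(q-1)$--th powers of all the variables of $S$. The Cartier operator is the linear map $\Phi:S\to S$ which sends $\mu^q\omega$ to $\mu$, for each monomial $\mu$, and kills all other monomials. It satisfies $\Phi(f^qg)=f\Phi(g)$.

\begin{lemma}\label{cartier}
For every $u\in\Lambda$ we have $\Phi(u_{11})=0$.
\end{lemma}
\begin{proof}
Let $a$ be a variable and extend $\Phi$ to $S[a]$, linearly over $F[a]$. Let $\theta_a$ be the substitution $\xi_i\mapsto(1+ae_{12})\xi_i(1-ae_{12})$. We claim that $\Phi\circ\theta_a\equiv\Phi$ modulo $a^q$.

Indeed $\theta_a$ is a product of substitutions $z\mapsto z\pm az'$, where $z,z'$ are distinct variables of $S$, so it suffices to treat one of these. Consider a monomial in which $z$ has exponent $s$. In its image, the coefficient of $a^k$ is $\pm\binom sk$ times a monomial in which $z$ has exponent $s-k$. This is killed by $\Phi$ unless $s\equiv k-1$ modulo $q$. In that case, for $0<k<q$, we have $\binom sk\equiv\binom{k-1}k=0$ modulo $p$. The claim follows, and hence
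\[
\Phi\big(\theta_a(g)\,f\big)\equiv\Phi\big(g\,\theta_{-a}(f)\big)\pmod{a^q},\qquad f,g\in S.
\]
For $v\in\Lambda$ we have $\theta_a(v_{11})=v_{11}+av_{21}$ and $\theta_a(v_{21})=v_{21}$. Put $x=\xi_1$, take $g=x_{21}x_{11}^{q-1}$ and $f=u_{11}$, and compare the coefficients of $a^{q-1}$. Since $q-1\geq2$, we get $x_{21}\Phi(u_{11})=\Phi(x_{21}^qu_{11})=0$.
\end{proof}

\begin{theorem}\label{extra}
Let $\fb,\delta$ have the properties stated in Lemma \ref{socle}. Then $\delta^q\omega$ is invariant modulo $\fb^{[q]}S$, but is not congruent to $u_{11}$ for any $u\in\Lambda$.
\end{theorem}
\begin{proof}
The class of $\omega$ spans the top degree component of $S/\fn^{[q]}$. It is invariant, because $G$ has no nontrivial characters. Since $\delta^q\fn^{[q]}\subset\fb^{[q]}S$, the first claim follows. If $\delta^q\omega-u_{11}\in\fb^{[q]}S$, then applying $\Phi$ gives $\delta\in\fb S$, which is false.
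\end{proof}

\begin{proof}[Proof of part 2(b) of the Main Theorem]
Let $m=\deg(\delta^q\omega)$ and $\fc=\fb^{[q]}+T_{>m}$. Then $R=\Lambda/\fc\Lambda$ is finite dimensional, and $\fc S$ agrees with $\fb^{[q]}S$ in degree $m$. So the scalar matrix $\delta^q\omega$ lies in $M_n(S_R)^G$ but not in $i_R(R)$. Replacing $R$ by $R/\ker i_R$ makes $i_R$ injective and changes neither $S_R$ nor the image.
\end{proof}

The Cartier operator also gives explicit elements of the kernel.

\begin{example}
Let $p$ be odd, $q=p$, $n=2$ and $\ell=3$. Put $x_i=\xi_i-\tau_i/2$, $b_{ij}=\frac12\tr(x_ix_j)$ and $\delta=\frac12\tr(x_1x_2x_3)$. It is classical that $T$ is free, with basis $1,\delta$, over the polynomial ring in the $\tau_i$ and the $b_{ij}$, $i\leq j$, and that $\delta^2=-\det(b_{ij})$. Up to a constant, $\delta$ is the determinant of the coordinates of $x_1,x_2,x_3$. So Cramer's rule gives $\delta\fn\subset\fb S$ for $\fb=(\tau_i,b_{ij})$. The invariant
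\[
f=\prod_i\tau_i^{p-1}\,b_{ii}^{(p-1)/2}\cdot\prod_{i<j}b_{ij}^{p-1}
\]
has the same degree as $\omega$, and $\Phi(f)=0$. Hence $f\in\fn^{[p]}$ and $f\delta^p\in\fb^{[p]}S$. On the other hand
\[
f\delta^p\equiv\pm\,\delta\prod_i\tau_i^{p-1}\prod_{i\leq j}b_{ij}^{p-1}\not\equiv0\pmod{\fb^{[p]}}.
\]
Since $\frac12\tr$ projects $\Lambda$ onto $T$, this is a nonzero element of $\ker i_R$ for $R=\Lambda/\fb^{[p]}\Lambda$.
\end{example}

\subsection{Some consequences}\label{cons}
If \eqref{big} holds, Theorem \ref{solid} and Remark \ref{limit} give
\begin{equation}\label{impure}
T\cap\fa_tS\neq\fa_t\quad\text{for large }t.
\end{equation}
The first consequence extends the main theorem of \cite{Luo} to all $p$ and $n\geq2$.

\begin{corollary}
If \eqref{big} holds, there are a finite $p$--group $H$ with $\ell$ generators, a finite local $\Fp$--algebra $B$, and a norm $B[H]\to B$ of degree $n$ which is not the determinant of a representation $H\to GL_n(B')$ for any commutative ring $B'\supset B$.
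\end{corollary}
\begin{proof}
Take $B=T/\fa_t$ with $t$ large. The ideal $\Lambda_+/\fa_t\Lambda$ is finite and nilpotent, so the elements $h_i=1+\xi_i$ of $\Lambda/\fa_t\Lambda$ generate a finite $p$--group $H$. Consider the norm $B[H]\to\Lambda/\fa_t\Lambda\to B$. If it is the determinant of $\rho$, the matrices $\rho(h_i)-1$ define a map $S\to B'$ which, by (F1), extends $T\to B\subset B'$. This contradicts \eqref{impure}.
\end{proof}

As in \cite{P20}, for positive integers with $\sum m_ia_i=n$ let $F(\underline m;\underline a)$ be the algebra $\prod M_{m_i}(F)$ with the norm $\prod\det^{a_i}$. It is \emph{multiplicity free} when all $a_i=1$. This is the residual hypothesis of the embedding results of \cite{BC}, \cite{Che}, \cite{WE}.

\begin{corollary}
If some $a_i\geq2$, there is a finite dimensional $n$--CH algebra $R$, equal to $F(\underline m;\underline a)$ modulo its radical, for which $i_R$ is not injective.
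\end{corollary}
\begin{proof}
Say $a_1\geq2$. Form $S,T,\Lambda$ with three generic matrices of order $a_1$, and take $t$ such that $\Lambda/\fa_t\Lambda$ embeds in no $M_{a_1}(B)$. Place $\Omega=M_{m_1}(\Lambda)\times\prod_{i>1}M_{m_i}(T)$ block diagonally in $M_n(S)$, repeating the $i$--th factor $a_i$ times for $i>1$. Let $R=\Omega/\fa_t\Omega$. Its part of degree $0$ is $F(\underline m;\underline a)$.

The first diagonal matrix unit $e$ of $M_{m_1}(\Lambda)$ has characteristic polynomial $(z-1)^{a_1}z^{n-a_1}$. If $i_R$ is injective, then $eRe=\Lambda/\fa_t\Lambda$ acts faithfully on the projective module $i_R(e)S_R^n$, of rank $a_1$. This module becomes free after a faithfully flat extension of $S_R$, a contradiction.
\end{proof}

A second problem of \cite{P20} asks, for an algebra $A$, when the map $D:\Gamma_n(A)_{ab}\to\cO_n(A)^G$ induced by the determinant is an isomorphism.

\begin{corollary}
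If \eqref{big} holds, there is a finite dimensional algebra $A$ with $\ell$ generators for which $D$ is not injective, and there is one for which $D$ is not surjective.
\end{corollary}
\begin{proof}
Let $\fc\subset\fm$ be an ideal with homogeneous generators $g_1,\dots,g_r$. By (F3) there is a nonzero homogeneous central $c\in F\langle\xi\rangle$ with all $cg_j\in F\langle\xi\rangle$. Let $A$ be the quotient of $F\langle X\rangle$ by homogeneous lifts of the $c^qg_j$ and by all monomials of degree greater than $m$, with $m$ large. In degrees $\leq m$ we have $\cO_n(A)=S/c^q\fc S$.

By (F2) there is a surjection $T\to\Gamma_n(A)_{ab}$, whose composite with $D$ is induced by $T\subset S$. Its kernel lies in $c^q\fc+T_{>m}$, because the determinant induces a multiplicative law $A\to T/(c^q\fc+T_{>m})$.

Take first $\fc=\fa_t$ and, by \eqref{impure}, a homogeneous $f\in T\cap\fc S$ not in $\fc$. Then $c^qf$ gives a nonzero element of $\ker D$. Take next $\fc=\fb^{[q]}$. Theorem \ref{extra}, applied to $c\fb$ and $c\delta$, shows that $D$ is not surjective.
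\end{proof}

\section{Algebras with few generators}\label{sec4}
\subsection{Two matrices of order two}
Let $n=\ell=2$ and write $x=\xi_1$, $y=\xi_2$. We may assume $F$ algebraically closed. As is well known, $T$ is the polynomial ring in $\tr x$, $\tr y$, $\det x$, $\det y$, $\tr xy$, and $\Lambda$ is free over $T$ with basis $1,x,y,xy$. This follows from (F1), (F3) and the polarized Cayley--Hamilton identity.

Let $V=F^2$, with basis $e_1,e_2$ and determinant pairing $\langle\ ,\ \rangle$. On $\cV=S\otimes V$ the actions of $\Lambda$ and of $SL_2$ commute. For a matrix $u$ put $\bar u=\tr u-u$. Then $\langle uv,v'\rangle=\langle v,\bar uv'\rangle$, and
\begin{equation}\label{diag}
\begin{aligned}
u_{11}e_1&=ue_1-u_{21}e_2,&\qquad u_{22}e_1&=\bar ue_1+u_{21}e_2,\\
u_{22}e_2&=ue_2-u_{12}e_1,&\qquad u_{11}e_2&=\bar ue_2+u_{12}e_1 .
\end{aligned}
\end{equation}

Given $0\leq j\leq i$, put $\lambda_k(u)=u_{12}$ for $k\leq j$ and $\lambda_k(u)=u_{21}$ for $k>j$, and set
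\[
\mu^{i,j}_a=\lambda_1(x)\cdots\lambda_a(x)\,\lambda_{a+1}(y)\cdots\lambda_i(y),\qquad0\leq a\leq i .
\]
These are exactly the monomials in $x_{12},x_{21},y_{12},y_{21}$ which are not divisible by $x_{21}y_{12}$. Let $W_k$ be the space of binary forms of degree $k$ in $w_1,w_2$.

\begin{lemma}\label{basis}
The elements $\mu^{i,j}_ae_m$ are a basis of $\cV$ over $\Lambda$. There is an isomorphism of $SL_2$--modules
\[
\cV/\Lambda_+\cV\simeq\bigoplus_{i\geq0}W_{2i+1}\otimes F[X,Y]_i,\qquad \mu^{i,j}_ae_m\mapsto\beta^i_{j,m}\otimes X^aY^{i-a},
\]
where the $\beta^i_{j,m}$ are a basis of $W_{2i+1}$ and $SL_2$ fixes $X,Y$.
\end{lemma}
\begin{proof}
By \eqref{diag}, the $S$--module $\cV/\Lambda_+\cV$ is generated by $e_1,e_2$ over $F[x_{12},x_{21},y_{12},y_{21}]$. Computing $x_{11}y_{11}e_m$ in the two possible orders shows that $x_{21}y_{12}-x_{12}y_{21}$ kills it. So, by the graded Nakayama lemma, the given elements generate $\cV$ over $\Lambda$. The free module on them has Hilbert series
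\[
\frac{(1+z)^2}{(1-z)^2(1-z^2)^3}\cdot2\sum_{i\geq0}(i+1)^2z^i=\frac2{(1-z)^8},
\]
which is that of $\cV$. Hence they are a basis.

Let $w=w_1e_1+w_2e_2$. The matrix $\nu$ of \eqref{nu} is $v\mapsto\langle w,v\rangle w$. The map $f\mapsto\langle w,f(X\nu,Y\nu)\rangle$ on $\cV$ is equivariant and kills $\Lambda_+\cV$. It acts as stated, with $\beta^i_{j,m}=w_1^{2j}(-w_2^2)^{i-j}\langle w,e_m\rangle$.
\end{proof}

Now let $R=\Lambda/I$, with $J$ as in Definition \ref{univ}. Note that $I$ is stable under $u\mapsto\bar u$. Put $\cU=\cV/I\cV$, a free $R$--module on the same basis. Since $I\cV\subset J\cV$, we have
\begin{equation}\label{hom}
M_2(S_R)^G=\Hom_{SL_2}(V,\cU/J\cU).
\end{equation}
Let $\cU^i$ be the $R$--submodule generated by the images of the elements of $\cV$ of degree at most $i$. It is stable under $SL_2$, and Lemma \ref{basis} gives, equivariantly,
\[
\cU^i/\cU^{i-1}=W_{2i+1}\otimes R[X,Y]_i .
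\]
For $u=t_0+t_1x+t_2y+t_3xy$, with $t_k\in T$, put $u'=t_1+t_3y$ and $u''=t_2+t_3\bar x$.

\begin{lemma}\label{leading}
The image of $J\cU\cap\cU^i$ in $\cU^i/\cU^{i-1}$ is $W_{2i+1}\otimes N_i$, where $N_i$ is the linear span of the elements $(u'X+u''Y)X^{a-1}Y^{i-a}$ with $u\in I$ and $1\leq a\leq i$. In particular $J\cU\cap\cU^0=0$.
\end{lemma}
\begin{proof}
Let $\mu$ denote any monomial in $x_{12},x_{21},y_{12},y_{21}$. The space $J\cU$ is spanned by the $\mu\,u_{hk}\,re_m$ with $u\in I$ and $r\in\Lambda$. For $v,v'\in V$ we have the Pl\"ucker identity
\[
\langle v,uv'\rangle\,re_m+\langle v',\bar ure_m\rangle\,v+\langle re_m,v\rangle\,uv'=0 .
\]
Its last term vanishes in $\cU$, and $\bar ur\in I$. So we may take $r=1$. By \eqref{diag} we may also take $h\neq k$. Next we use
\[
x_{21}u_{12}=x_{12}u_{21}+[u,x]_{11},\qquad y_{12}u_{21}=y_{21}u_{12}-[u,y]_{11},
\]
removing the new diagonal entries again by \eqref{diag}. Each such step lowers the total degree of $\mu$ in $x_{21},y_{12}$. Therefore $J\cU$ is spanned by the $\mu u_{12}e_m$ with $x_{21}\nmid\mu$ and the $\mu u_{21}e_m$ with $y_{12}\nmid\mu$. In other words, every element of $J\cU$ is a finite sum, over distinct triples $(i,j,m)$, of elements
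\[
z_{i,j,m}=\sum_{a=1}^i\lambda_1(x)\cdots\lambda_{a-1}(x)\,\lambda_a(u_a)\,\lambda_{a+1}(y)\cdots\lambda_i(y)\,e_m,\qquad u_a\in I .
\]

For $h\neq k$ and $u\in\Lambda$ one has
\begin{equation}\label{off}
\begin{aligned}
u_{hk}e_k&=(x_{hk}u'+y_{hk}u'')e_k,\\
u_{hk}e_h&=(x_{hk}u'+y_{hk}u'')e_h+[x,u']e_k .
\end{aligned}
\end{equation}
These formulas are $T$--linear in $u$. They are clear for $u=1,x,y$, and for $u=xy$ they follow by multiplying out. By \eqref{off},
\[
z_{i,j,m}=\sum_{a=1}^i\big(u_a'\mu^{i,j}_a+u_a''\mu^{i,j}_{a-1}\big)e_m+\sum_{a=1}^i[x,u_a']\,v_a,\qquad v_a\in\cU^{i-1}.
\]
So $z_{i,j,m}\in\cU^i$, and its class modulo $\cU^{i-1}$ is
\begin{equation}\label{class}
\beta^i_{j,m}\otimes\sum_{a=1}^i(u_a'X+u_a''Y)X^{a-1}Y^{i-a}.
\end{equation}
These classes span $W_{2i+1}\otimes N_i$.

Suppose that \eqref{class} is zero. Then $u_1''\in I$, and $u_a'+u_{a+1}''\in I$ for $1\leq a\leq i$, where $u_{i+1}=0$. Since each $u''$ commutes with $x$, we get $[x,u_a']\in I$ for all $a$. Hence $z_{i,j,m}=0$.

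Now take a nonzero $z=\sum z_{i,j,m}\in J\cU$, and let $i$ be the largest index of a nonzero summand. The $\beta^i_{j,m}$ are independent, so the class of $z$ in $\cU^i/\cU^{i-1}$ is nonzero. It lies in $W_{2i+1}\otimes N_i$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of part 3 of the Main Theorem]
By Lemma \ref{leading}, the $SL_2$--module $\cU/J\cU$ has an exhaustive increasing filtration with first term $R\otimes V$ and further quotients $W_{2i+1}\otimes(R[X,Y]_i/N_i)$, $i\geq1$. In any characteristic, the vectors of $W_k$ fixed by a maximal unipotent subgroup form a single line, of weight $k$. So $\Hom_{SL_2}(V,W_{2i+1})=0$ for $i\geq1$. By \eqref{hom},
\[
M_2(S_R)^G=\Hom_{SL_2}(V,R\otimes V)=R ,
\]
and this identification is $i_R$. The case of one generator is the case $y\in I$.
\end{proof}

\subsection{One generator}
Let $\ell=1$ and $x=\xi_1$. Then $T=F[\sigma_1(x),\dots,\sigma_n(x)]$, and $\Lambda$ is free over $T$ with basis $1,x,\dots,x^{n-1}$.

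\begin{proof}[Proof of part 4 of the Main Theorem]
Assume $p\geq n$. Specialize $x$ to $\operatorname{diag}(t_1,\dots,t_n)$, so that $u\in\Lambda$ becomes $\operatorname{diag}(u^{(1)},\dots,u^{(n)})$. The map $u\mapsto u^{(1)}$ identifies $\Lambda$ with $T[t_1]$, the ring of polynomials in $t_1,\dots,t_n$ which are symmetric in $t_2,\dots,t_n$. Since $(n-1)!$ is invertible, averaging over the permutations of $t_2,\dots,t_n$ defines a projection $\pi$ onto $\Lambda$.

Let $R=\Lambda/I$ and suppose that the entries of $u\in\Lambda$ lie in $J$. Then $u^{(1)}$ is a sum of terms $h\,v^{(j)}$ with $h\in F[t_1,\dots,t_n]$ and $v\in I$. It suffices to show that $\pi(h\,v^{(j)})\in I$. This is clear for $j=1$. Otherwise we may assume $j=2$ and, by averaging, that $h$ is symmetric in $t_3,\dots,t_n$. Then $h\in T[t_1,t_2]$, and
\[
(n-1)\,\pi\big(t_1^at_2^b\,v^{(2)}\big)=t_1^a\big(\tr(x^bv)-t_1^b\,v^{(1)}\big)\in I .
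\]
So $i_R$ is injective.

Assume now $p<n$. Let $B=F[\epsilon]/(\epsilon^2)$ and $\chi(z)=(z^{n-p}-\epsilon)(z-1)^p$. Specializing the characteristic polynomial of $x$ to $\chi$ gives a surjection $T\to B$, and
\[
\Lambda\otimes_TB=B[x]/(x^{n-p}-\epsilon)\times B[x]/((x-1)^p).
\]
The $\sigma_j$ on this algebra are those of its regular representation over $B$. Let $e$ be the unit of the second factor. The trace vanishes on that factor, since each element acts by a triangular matrix with $p$ equal diagonal entries. As $\epsilon^2=0$, all the $\sigma_j$ vanish on the ideal generated by $\epsilon e$. The quotient $R$ by this ideal is therefore an $n$--CH algebra with one generator, and $\epsilon\neq0$ in $R$.

Since $\sigma_p(e)=1$, the entries of $i_R(e)$ generate the unit ideal. The scalar $i_R(\epsilon)$ kills all of them. Hence $i_R(\epsilon)=0$.
\end{proof}

\begin{thebibliography}{AGPR}
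\bibitem[AGPR]{AGPR} E. Aljadeff, A. Giambruno, C. Procesi, A. Regev, \emph{Rings with polynomial identities and finite dimensional representations of algebras}, AMS Colloquium Publications 66, 2020.
\bibitem[BC]{BC} J. Bella\"iche, G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).
\bibitem[BS]{BS} M. Brodmann, R. Sharp, \emph{Local cohomology}, Cambridge University Press, 1998.
\bibitem[Che]{Che} G. Chenevier, \emph{The $p$--adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, London Math. Soc. Lecture Note Ser. 414 (2014), 221--285.
\bibitem[DP]{DP} C. De Concini, C. Procesi, \emph{The invariant theory of matrices}, AMS University Lecture Series 69, 2017.
\bibitem[Don]{Don} S. Donkin, \emph{Invariants of several matrices}, Invent. Math. 110 (1992), 389--401.
\bibitem[Ho]{Ho} M. Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. 96 (1972), 318--337.
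\bibitem[HJPS]{HJPS} M. Hochster, J. Jeffries, V. Pandey, A. K. Singh, \emph{When are the natural embeddings of classical invariant rings pure?}, arXiv:2210.09351.
\bibitem[Luo]{Luo} J. Luo, \emph{Pseudorepresentations not arising from genuine representations}, arXiv:2310.16953.
\bibitem[PS]{PS} C. Peskine, L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973), 47--119.
\bibitem[P87]{P87} C. Procesi, \emph{A formal inverse to the Cayley--Hamilton theorem}, J. Algebra 107 (1987), 63--74.
\bibitem[P20]{P20} C. Procesi, \emph{Norms and Cayley Hamilton algebras}, arXiv:2011.04909.
\bibitem[Sul]{Sul} J. B. Sullivan, \emph{Affine group schemes with integrals}, J. Algebra 22 (1972), 546--558.
\bibitem[Vac]{Vac} F. Vaccarino, \emph{On the invariants of matrices and the embedding problem}, arXiv:math/0406204.
\bibitem[WE]{WE} C. Wang-Erickson, \emph{Algebraic families of Galois representations and potentially semi-stable pseudodeformation rings}, Math. Ann. 371 (2018), 1615--1681.
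\bibitem[Zub]{Zub} A. N. Zubkov, \emph{On a generalization of the Razmyslov--Procesi theorem}, Algebra and Logic 35 (1996), 241--254.
\end{thebibliography}

\end{document}
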